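\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{CRH}{Condition (RH$_p$)}
\newtheorem*{CLq}{Condition (LB$_q$)}
\newtheorem*{CLB}{Condition (LB)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Lt}{{}^t\!L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Neumann functions without regularity assumptions]{Pointwise bounds for Neumann functions of elliptic systems without regularity assumptions}
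\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann function of an arbitrary strongly elliptic system with bounded measurable coefficients in a Lipschitz domain in $\bR^d$, $d\ge3$. Nothing is assumed about the continuity or boundedness of solutions. We show that the Neumann function, its gradient and its mixed second derivatives obey the classical pointwise bounds up to a weight in each variable, and we determine the integrability of the weights. The unweighted bound for the Neumann function is equivalent to local boundedness of solutions. The poles at which the construction fails form a set of Hausdorff dimension less than $d-2$. This is optimal for two equations, and for larger systems every set of dimension less than $d-2$ can consist of such poles.
\end{abstract}
\maketitle

\section{Introduction}

This article deals with the Neumann function $N(x,y)$ of the $m\times m$ system
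\begin{equation}\label{sys}
(Lu)^i=-D_\alpha\bigl(A^{\alpha\beta}_{ij}(x)D_\beta u^j\bigr),\qquad i=1,\dots,m,
\end{equation}
in a bounded Lipschitz domain or a Lipschitz graph domain $\Omega\subset\bR^d$, $d\ge 3$. We also allow $\Omega=\bR^d$, where $N$ is the fundamental solution. The coefficients are bounded, measurable and strongly elliptic, and they need not be symmetric.

For $m=1$, Neumann functions were constructed by Kenig and Pipher \cite{KP}; see \cite{KS} for lower order terms and \cite{MT} for rougher domains. Systems were treated by Choi and Kim \cite{CK}, after work on Green's functions in \cite{HK,KK}. They construct $N$ under an interior H\"older estimate (IH) for all solutions. Still assuming (IH), they prove that the bound $\abs{N(x,y)}\le C\abs{x-y}^{2-d}$ is equivalent to a local boundedness estimate (LB). De Giorgi's example \cite{DG} shows that both conditions can fail.

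Without such conditions, the closest results concern Green's functions of symmetric systems. Conlon, Giunti and Otto \cite{CGO} proved existence for almost every pole. Their estimates are averaged over the pole, and they either concern one scale at a time or lose a small power of $\abs{x-y}$. Giunti and Otto \cite{GO} showed that in $\bR^d$ the exceptional poles form a set of dimension less than $d-2$, and observed that dimension $d-3$ occurs. For random coefficients, stronger bounds are known under quantitative ergodicity assumptions \cite{BG}.

Our aim is to remove (IH) and (LB) while keeping estimates that are pointwise in both variables and have the exact scaling. For a bounded domain the main result reads as follows. For every system \eqref{sys} there are exponents $p>2$, $q>2d/(d-2)$ and functions $W\in L^p(\Omega)$, $V\in L^q(\Omega)$ such that
\begin{equation}\label{intro}
\abs{N(x,y)}\le C\frac{V(x)V(y)}{\abs{x-y}^{d-2}},\qquad
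\abs{D_xD_yN(x,y)}\le C\frac{W(x)W(y)}{\abs{x-y}^{d}}
\end{equation}
almost everywhere, with a corresponding bound for $D_xN$. The exponents and the norms of the weights are controlled by $d$, $m$, the ellipticity and $\Omega$. The integral estimates of \cite{CK} hold at almost every pole $y$ with constant $CV(y)$. The weight $V$ is bounded exactly when (LB) holds, so the equivalence in \cite{CK} is true without (IH). The derivative bounds appear to be new even for $m=1$.

We also show that these results are optimal. For $m\ge2$, the thresholds $2$ and $2d/(d-2)$ cannot be raised, and the bound $d-2$ for the dimension of the exceptional set cannot be lowered. This closes the gap between $d-3$ and $d-2$ left in \cite{GO}. If $m$ is large, a set consists of exceptional poles of some system if and only if its dimension is less than $d-2$.

The main step is Theorem~\ref{thmW}: the best constant in the Lipschitz estimate at a point, taken over \emph{all solutions and all scales}, is as integrable as the gradient of a single solution. The supremum over solutions at one scale is handled by a compactness property related to those in \cite{BGO,CGO}. For the supremum over scales we show that every system behaves like a homogenizing one on all dyadic cubes outside a family with a Carleson packing bound. The monotone quantity used for this is modelled on the subadditive quantities of \cite{AS,AK}. On the remaining cubes we combine the compactness method of Avellaneda and Lin \cite{AL}, the div-curl argument of Murat and Tartar \cite{MuT}, and the intrinsic excess of Gloria, Neukamm and Otto \cite{GNO}.

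Section~\ref{pre} contains notation and definitions. The main theorems are stated in Section~\ref{main} and proved in Section~\ref{pf}. Section~\ref{exc} treats optimality, and four technical lemmas are proved in the Appendix.

We do not consider $d=2$, for which see \cite{TKB}. We use ellipticity pointwise, as in \cite{CK}, whereas \cite{CGO,GO} need only coercivity in the integral sense. We do not know whether the characterization of exceptional sets holds for every $m\ge 2$.

\section{Preliminaries}\label{pre}

\subsection{Basic notation}
Let $\Omega$ be a bounded Lipschitz domain, a Lipschitz graph domain, or $\bR^d$. Put $R_0=\operatorname{diam}\Omega\in(0,\infty]$, $d_x=\dist(x,\partial\Omega)$ and $2^*=2d/(d-2)$. Radii are always finite. For $x\in\Omega$ we write $\Omega_r(x)=\Omega\cap B_r(x)$ and
\[
(F)_{x,r}=\fint_{\Omega_r(x)}F,\qquad \norm{F}_{x,r}=\Bigl(\fint_{\Omega_r(x)}\abs F^2\Bigr)^{1/2}.
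\]
The side length of a cube $Q$ is $\ell(Q)$, dyadic cubes are half-open, and $\mathcal M$ is the Hardy--Littlewood maximal operator. Let $\nu$ be the normalized surface measure on $\partial\Omega$ if $\Omega$ is bounded, and $\nu=0$ otherwise. We set
\[
Y^{1,2}(\Omega)=\{u\in L^{2^*}(\Omega):Du\in L^2(\Omega)\},\qquad H=\Bigl\{u\in Y^{1,2}(\Omega)^m:\int u\,d\nu=0\Bigr\}.
\]

We use the following standard properties of $\Omega$. First, $\abs{\Omega_r(x)}\ge cr^d$ for $r\le R_0$, so that
\begin{equation}\label{dbl}
\norm F_{x,\rho}\le C(r/\rho)^{d/2}\norm F_{x',r}\quad\text{if }B_\rho(x)\subset B_r(x').
\end{equation}
Next, there is $\kappa\ge2$ such that, for $1\le s<d$ and $s^*=ds/(d-s)$,
\begin{equation}\label{poi}
\Bigl(\fint_{\Omega_r(x)}\abs{u-(u)_{x,r}}^{s^*}\Bigr)^{1/s^*}\le Cr\Bigl(\fint_{\Omega_{\kappa r}(x)}\abs{Du}^s\Bigr)^{1/s}.
\end{equation}
The Sobolev and trace inequalities give
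\begin{equation}\label{sob}
\norm u_{L^{2^*}(\Omega)}\le C\norm{Du}_{L^2(\Omega)}\quad(u\in H),\qquad \int\abs\phi\,d\nu\le C\norm\phi_{W^{1,1}(\Omega)}.
\end{equation}
Finally, for every dyadic cube $Q_0$ with $\ell(Q_0)\le R_0$,
\begin{equation}\label{por}
\sum\{\abs Q: Q\subset Q_0\text{ dyadic},\ Q\cap\partial\Omega\ne\emptyset\}\le C\abs{Q_0}.
\end{equation}
Unless stated otherwise, constants depend only on $d$, $m$, $\Omega$ and the numbers $\lambda$, $M$ below. For a graph domain they depend on $\Omega$ only through its Lipschitz constant.

\subsection{Elliptic systems}
We regard $A(x)$ as a linear map on $\bR^{m\times d}$ and assume
\begin{equation}\label{ell}
A(x)\xi\cdot\xi\ge\lambda\abs\xi^2,\qquad\abs{A(x)\xi}\le M\abs\xi .
\end{equation}
The adjoint $\Lt$ has coefficients $A^T$, and $\cB(u,\phi)=\int_\Omega ADu\cdot D\phi$.

Let $\cS_L(x,r)$ be the space of $u\in W^{1,2}(\Omega_r(x))^m$ such that $\cB(u,\phi)=0$ for all $\phi\in W^{1,2}(\Omega)^m$ vanishing outside a compact subset of $B_r(x)$. These are the local solutions with zero conormal derivative on $\partial\Omega$. They are constant if $r\ge R_0$. Put $\cS(x,r)=\cS_L(x,r)\cup\cS_{\Lt}(x,r)$.

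We recall Caccioppoli's inequality. Let $0\le\eta\le1$ be supported in a ball of radius $r$, with $\abs{D\eta}\le C/r$. If $Lu=f$ with conormal derivative $g$ near $\supp\eta$, then
\begin{equation}\label{cac}
\norm{\eta Du}_{L^2(\Omega)}\le Cr^{-1}\norm u_{L^2(\Omega\cap\supp\eta)}+Cr^{d/2+1}\norm f_\infty+Cr^{d/2}\norm g_\infty .
\end{equation}
We allow $g\neq0$ only when $\Omega$ is bounded and $r\le R_0$. To prove \eqref{cac}, test with $\eta^2u$ and apply \eqref{sob} to the boundary term.

\subsection{The weights}
For $y\in\Omega$ and $R>0$, let $V_R(y)$ and $W_R(y)$ be the smallest numbers in $[1,\infty]$ such that
\begin{equation}\label{wts}
\norm u_{y,\rho}\le V_R(y)\norm u_{y,r},\qquad\norm{Du}_{y,\rho}\le W_R(y)\norm{Du}_{y,r}
\end{equation}
for all $0<\rho<r\le R$ and all $u\in\cS(y,r)$. Both are lower semicontinuous in $y$ and nondecreasing in $R$, and they do not depend on $R$ once $R\ge R_0$. By \eqref{dbl}, $V_{2R}\le CV_R$ and $W_{2R}\le CW_R$.

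\subsection{Neumann function}
For $y\in\Omega$ and $0<\epsilon\le R_0$, the Lax--Milgram theorem gives a matrix $N^\epsilon(\cdot,y)$ with columns in $H$ such that
\begin{equation}\label{Neps}
\cB(N^\epsilon(\cdot,y)e_k,\phi)=(\phi^k)_{y,\epsilon}-\int\phi^k\,d\nu,\qquad\phi\in Y^{1,2}(\Omega)^m .
\end{equation}
By \eqref{sob},
\begin{equation}\label{en}
\norm{DN^\epsilon(\cdot,y)}_{L^2(\Omega)}\le C\epsilon^{1-d/2}.
\end{equation}
In the spirit of \cite{GO}, we call $y$ a \emph{regular pole} if, for every $r>0$, $N^\epsilon(\cdot,y)$ converges as $\epsilon\to0$ in $W^{1,1}(\Omega_r(y))$ and in $Y^{1,2}(\Omega\setminus\overline{B_r(y)})$. The other points form the \emph{exceptional set} $\cZ(L)$. At a regular pole the limit $N(\cdot,y)$ has the defining properties of a Neumann function in \cite{CK}:
\begin{enumerate}[(N1)]
\item It belongs to the spaces just named, and $\int N(\cdot,y)\,d\nu=0$.
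\item $\cB(N(\cdot,y)e_k,\phi)=\phi^k(y)-\int\phi^k\,d\nu$ for all Lipschitz $\phi$ with bounded support.
\item If $f\in C_c^\infty(\Omega)^m$ and $u\in H$ satisfies $\cB(\phi,u)=\int f\cdot\phi$ for all $\phi\in H$, then $\lim_{\epsilon\to0}(u)_{y,\epsilon}=\int_\Omega N(x,y)^Tf(x)\,dx$.
\end{enumerate}
All three follow by passing to the limit in \eqref{Neps}, and (N3) determines $N(\cdot,y)$ uniquely. Since $y\mapsto N^\epsilon(\cdot,y)$ is continuous, $N$ has a jointly measurable version. The same objects for $\Lt$ are denoted by $\tilde N^\epsilon$ and $\tilde N$.

\section{Main results}\label{main}

The integrability of the weights is governed by two conditions, in which $2<p,q\le\infty$. For an infinite exponent, averages are replaced by essential suprema.

\begin{CRH}
There is $C_0$ such that $\bigl(\fint_{\Omega_{r/2}(x)}\abs{Du}^p\bigr)^{1/p}\le C_0\norm{Du}_{x,r}$ for all $x\in\Omega$, $r>0$ and $u\in\cS(x,r)$.
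\end{CRH}

\begin{CLq}
There is $C_1$ such that $\bigl(\fint_{\Omega_{r/2}(x)}\abs{u}^q\bigr)^{1/q}\le C_1\norm{u}_{x,r}$ for all $x\in\Omega$, $r>0$ and $u\in\cS(x,r)$.
\end{CLq}

By Meyers' estimate (Lemma~\ref{lemM}), \emph{every} system satisfies (RH$_{p_0}$) and (LB$_{q_0}$) for some $p_0\in(2,d)$ and $q_0=p_0^*>2^*$. These exponents and the constants depend only on $d,m,\lambda,M,\Omega$.

\begin{theorem}\label{thmW}
Conditions (RH$_p$) and (LB$_q$) are equivalent, respectively, to
\begin{equation}\label{Wp}
\sup_{x\in\Omega,\,R>0}\Bigl(\fint_{\Omega_R(x)}W_R^p\Bigr)^{1/p}<\infty,\qquad
\sup_{x\in\Omega,\,R>0}\Bigl(\fint_{\Omega_R(x)}V_R^q\Bigr)^{1/q}<\infty .
\end{equation}
The suprema are bounded in terms of $d,m,\lambda,M,\Omega$ and $p,C_0$, respectively $q,C_1$. In particular, \eqref{Wp} holds for every system with $p=p_0$ and $q=q_0$.
\end{theorem}

\begin{theorem}\label{thmE}
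For every system satisfying \eqref{ell} we have $\dim_{\mathcal H}\cZ(L)\le d-p_0<d-2$. More generally, (RH$_p$) with $p\le d$ implies $\dim_{\mathcal H}\cZ(L)\le d-p$. For every regular pole $y$, all $0<r\le R_0$ and all $t>0$,
\begin{enumerate}[i)]
\item $\norm{N(\cdot,y)}_{L^{2^*}(\Omega\setminus B_r(y))}+\norm{DN(\cdot,y)}_{L^2(\Omega\setminus B_r(y))}\le CV_r(y)\,r^{1-d/2}$;
\item $\abs{\{x\in\Omega_r(y):\abs{N(x,y)}>t\}}\le C(V_r(y)/t)^{d/(d-2)}$;
\item $\abs{\{x\in\Omega_r(y):\abs{D_xN(x,y)}>t\}}\le C(V_r(y)/t)^{d/(d-1)}$;
\item $\norm{N(\cdot,y)}_{L^s(\Omega_r(y))}\le C_sV_r(y)\,r^{2-d+d/s}$ for $1\le s<\frac d{d-2}$;
\item $\norm{DN(\cdot,y)}_{L^s(\Omega_r(y))}\le C_sV_r(y)\,r^{1-d+d/s}$ for $1\le s<\frac d{d-1}$.
\end{enumerate}
Moreover, $\tilde N(x,y)=N(y,x)^T$ almost everywhere.

Let $f\in L^s(\Omega)^m$, $s>d/2$, have bounded support. If $\Omega$ is bounded, let $g\in L^2(\partial\Omega)^m$ satisfy $\int_\Omega f+\int_{\partial\Omega}g=0$; otherwise let $g=0$. Then the solution $u\in H$ of $Lu=f$ with conormal derivative $g$ is given, for a.e.\ $x$, by
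\begin{equation}\label{rep}
u(x)=\int_\Omega N(x,y)f(y)\,dy+\int_{\partial\Omega}N(x,y)g(y)\,d\sigma(y).
\end{equation}
\end{theorem}

In the next theorem, $\vartheta(x)=\log(2R_0/d_x)$ if $\Omega$ is bounded, and $\vartheta=1$ otherwise. This factor comes from the constant boundary flux in (N2).

\begin{theorem}\label{thmP}
For every system satisfying \eqref{ell} and almost every $(x,y)\in\Omega\times\Omega$ we have, with $r=\abs{x-y}$,
\begin{align}
\abs{N(x,y)}&\le CV_r(x)V_r(y)\,r^{2-d},\label{P0}\\
\abs{D_xN(x,y)}&\le C\vartheta(x)W_r(x)V_r(y)\,r^{1-d},\label{P1}\\
\abs{D_yD_xN(x,y)}&\le CW_r(x)W_r(y)\,r^{-d}.\label{P2}
\end{align}
Here $D_xN(x,\cdot)\in W^{1,2}_{loc}(\Omega\setminus\{x\})$ for a.e.\ $x$.
\end{theorem}

For bounded $\Omega$, taking $V=V_{R_0}$ and $W=W_{R_0}$ gives \eqref{intro}. To state the converse we recall the local boundedness condition of \cite{CK}, which is called (LB$'$) there when $\Omega$ is unbounded.

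\begin{CLB}
Let $u\in H$ solve the Neumann problem for $L$ or $\Lt$ with data $f\in C_c^\infty(\Omega)^m$ and $g$. Here $g$ is smooth and compatible with $f$ if $\Omega$ is bounded, and $g=0$ otherwise. Then, for $x\in\Omega$ and $r<R_0$, with a constant independent of $f,g,x,r$,
\[
\norm u_{L^\infty(\Omega_{r/2}(x))}\le C\bigl(\norm u_{x,r}+r^2\norm f_{L^\infty(\Omega_r(x))}+r\norm g_{L^\infty(\partial\Omega\cap B_r(x))}\bigr).
\]
\end{CLB}

\begin{theorem}\label{thmC}
Let $2<q\le\infty$. Condition (LB$_q$) holds if and only if there are functions $w_R\ge0$, $R>0$, with $\sup_{x,R}\bigl(\fint_{\Omega_R(x)}w_R^q\bigr)^{1/q}<\infty$ and
\begin{equation}\label{conv}
\abs{N(x,y)}\le w_R(x)w_R(y)\abs{x-y}^{2-d}\quad\text{for a.e.\ $(x,y)$ with }\abs{x-y}\le R.
\end{equation}
Furthermore, (LB), (LB$_\infty$), and the bound $\abs{N(x,y)}\le C\abs{x-y}^{2-d}$ a.e.\ are equivalent.
\end{theorem}

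\begin{remark}
Under (IH) we have $V_r(y)\le C$ for $r\le d_y$, and the quantity $\Theta_\epsilon$ in Section~\ref{pfE} is $O(\epsilon^{\mu_0-1})$, where $\mu_0$ is the H\"older exponent. Then every pole is regular, and we recover the existence theorem of \cite{CK}.

Under (LB) alone, $V_R\le C$ everywhere. Since i)--v) are proved for $N^\epsilon$ uniformly in $\epsilon$, a weak subsequential limit then satisfies (N1), (N2) and i)--v) at the exceptional poles too.
\end{remark}

\section{Proofs of main theorems}\label{pf}

\subsection{Proof of Theorem~\ref{thmW}}
If $u\in\cS(x,r)$, then \eqref{wts} and \eqref{dbl} give $\abs{Du(y)}\le CW_{r/2}(y)\norm{Du}_{x,r}$ for a.e.\ $y\in\Omega_{r/2}(x)$, and similarly for $u$. So \eqref{Wp} implies the two conditions.

For the converse we treat $L$ and $\Lt$ separately; thus in this proof the weights refer to solutions of $L$ only. Fix a dyadic cube $Q_0$ with $\ell_0=\ell(Q_0)\le R_0$. By a covering argument it suffices to bound the $L^p$ norm of $W_{\ell_0}$ and the $L^q$ norm of $V_{\ell_0}$ on $Q_0\cap\Omega$ by $C\abs{Q_0}^{1/p}$ and $C\abs{Q_0}^{1/q}$.

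Let $\mathcal D$ be the family of dyadic subcubes of $Q_0$ that meet $\Omega$. Call $Q\in\mathcal D$ \emph{inner} if its interior lies in $\Omega$. Put $n=md$ and $c_0=(\lambda/M)^2$.

\emph{Step 1: a family of solutions on each cube.}
For an inner cube $Q$, let $\mathcal G(Q)\subset L^2(Q;\bR^{m\times d})$ be the closed subspace of gradients of $W^{1,2}$ solutions of $Lu=0$ in the interior of $Q$. For $\xi\in\bR^{m\times d}$, let $F_Q\xi$ be the orthogonal projection of the constant field $\xi$ onto $\mathcal G(Q)$. Then $F_Q$ is a field of linear maps on $\bR^{m\times d}$, which we measure in the Hilbert--Schmidt norm. We claim that
\begin{equation}\label{nd}
\fint_Q\abs{F_Q}^2\le n,\qquad \fint_Q\xi\cdot F_Q\xi=\fint_Q\abs{F_Q\xi}^2\ge c_0\abs\xi^2 .
\end{equation}
Only the last inequality needs proof. Let $v$ solve $Lv=0$ in $Q$ with boundary values $\xi x$. Then $\fint_QDv=\xi$ and $\fint_Q\abs{Dv}^2\le\abs\xi^2/c_0$. Since $Dv\in\mathcal G(Q)$, we have $\abs\xi^2=\fint_QF_Q\xi\cdot Dv$, and the Cauchy--Schwarz inequality gives the claim.

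Set $e(Q)=\int_Q\abs{F_Q-I}^2\le n\abs Q$. If $Q\subset T$, then $F_T\xi$ restricts to an element of $\mathcal G(Q)$. Hence $\int_Q\abs{F_T-I}^2=\int_Q\abs{F_T-F_Q}^2+e(Q)$. For disjoint cubes $Q_i\subset T$ it follows that
\begin{equation}\label{pyth}
\sum_i\int_{Q_i}\abs{F_T-F_{Q_i}}^2\le e(T)-\sum_ie(Q_i).
\end{equation}

\emph{Step 2: a stopping time.}
Let $\mathcal T_0$ consist of the maximal inner cubes. Given $\mathcal T_j$, let $\mathcal T_{j+1}$ consist of the maximal dyadic subcubes $Q$ of the cubes $T\in\mathcal T_j$ for which $\fint_Q\abs{F_T-F_Q}^2>c_0^2/4$. We call the cubes of all these families \emph{tops}. By \eqref{pyth},
\[
\frac{c_0^2}4\sum_{T\in\mathcal T_{j+1}}\abs T\le\sum_{T\in\mathcal T_j}e(T)-\sum_{T\in\mathcal T_{j+1}}e(T).
\]
Summing over $j$, we obtain
\begin{equation}\label{tops}
\sum_{T\text{ top}}\abs T\le(1+4n/c_0^2)\abs{Q_0}.
\end{equation}
For an inner cube $Q$, let $T=T(Q)$ be the smallest top containing it. Then $\fint_Q\abs{F_T-F_Q}^2\le c_0^2/4$, and \eqref{nd} yields
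\begin{equation}\label{tree}
\fint_Q\abs{F_T}^2\le4n,\qquad\fint_Q\xi\cdot F_T\xi\ge\frac{c_0}2\abs\xi^2 .
\end{equation}

\emph{Step 3: good and bad cubes.}
Let $\varphi$ be a standard mollifier supported in $B_1$, and let $\delta$ and $\theta=2^{-k}$ be the constants of Lemma~\ref{lemX}. Put $G_T=(F_T,AF_T)1_T$. Two dyadic cubes are \emph{neighbors} if they have the same size and their closures meet. A cube $Q\in\mathcal D$ is \emph{good} if $Q$ and all its neighbors are inner cubes with the same top $T$, and
\begin{equation}\label{flat}
\omega(Q):=\ell(Q)^2\int_{2Q}\abs{D(\varphi_{\delta\ell(Q)}*G_T)}^2\le\delta^2\abs Q .
\end{equation}
The other cubes of $\mathcal D$ are \emph{bad}. We claim that
\begin{equation}\label{pack}
\sum_{Q\text{ bad}}\abs Q\le C\abs{Q_0}.
\end{equation}

Let $\mathcal E$ consist of the cubes of $\mathcal D$ that are not inner, together with the inner cubes $Q$ whose closure meets $\partial T(Q)$. By \eqref{por} and \eqref{tops}, $\sum_{Q\in\mathcal E}\abs Q\le C\abs{Q_0}$. Suppose that neither $Q$ nor any of its neighbors belongs to $\mathcal E$. For each neighbor $Q'$ we then have $Q'\subset T(Q)$ and $Q\subset T(Q')$, so $T(Q')=T(Q)$.

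It remains to count the cubes violating \eqref{flat}. By Plancherel's theorem,
\[
\sum_{Q:\,T(Q)=T}\omega(Q)\le C\int_{\bR^d}\abs{\widehat{G_T}(z)}^2\sum_{j\in\mathbb Z}\abs{2^jz}^2\abs{\hat\varphi(\delta2^jz)}^2\,dz\le C\delta^{-2}\abs T .
\]
By \eqref{tops}, these cubes have total measure at most $C\delta^{-4}\abs{Q_0}$. This proves \eqref{pack}.

\emph{Step 4: chains of good cubes.}
Fix $y\in Q_0\cap\Omega$, and let $Q_j\ni y$ be the dyadic cube of side $\ell_j=2^{-j}\ell_0$; set $\ell_\infty=0$. Suppose that $Q_j$ is good for $a\le j<b$, where $a\le b\le\infty$. We claim that, for $u\in\cS_L(y,\ell_a)$ and $\rho>0$ with $\ell_b\le\rho\le\ell_a$,
\begin{equation}\label{chain}
\norm{Du}_{y,\rho}\le C\norm{Du}_{y,\ell_a},\qquad\norm u_{y,\rho}\le C\norm u_{y,\ell_a}.
\end{equation}

We may assume $a<b$. A good cube is not a top, so all the cubes in the chain have the same top $T$. By \eqref{tree} and \eqref{flat}, Lemma~\ref{lemX} applies to each of them after rescaling, with $F=F_T$. Put $E=\norm{Du}_{y,\ell_a/2}$. Apply the lemma successively on $Q_a,Q_{a+k},Q_{a+2k},\dots$, each time to the solution left over from the previous step. We obtain matrices $\xi_i$ with $\abs{\xi_i}\le C2^{-i}E$ and
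\[
\norm{Du-F_T(\xi_0+\dots+\xi_{i-1})}_{y,\ell_{a+ik}/2}\le2^{-i}E\qquad(a+ik<b).
\]
Since $\norm{F_T}_{y,\ell_j/2}\le C$ for $a\le j<b$, this and \eqref{dbl} give $\norm{Du}_{y,\rho}\le CE$ for $\ell_b\le\rho\le\ell_a/2$. The first inequality in \eqref{chain} follows. The balls $B_\rho(y)$ with $\rho\le\ell_a/2$ lie in $\Omega$, and $E\le C\ell_a^{-1}\norm u_{y,\ell_a}$ by \eqref{cac}. Summing Poincar\'e's inequality over dyadic radii gives the second inequality.

\emph{Step 5: conclusion.}
For each bad cube $Q$ choose $x_Q\in Q\cap\Omega$. Let $K_Q$ be the function $K_{x,r}$ of Lemma~\ref{lemK} with $x=x_Q$ and $r=d\,\ell(Q)$. Put $\kappa_2=(\kappa_1+1)d$, with $\kappa_1$ as in that lemma.

Let $r\le\ell_0$ and $u\in\cS_L(y,r)$. Let $a$ be the least index with $\kappa_2\ell_a\le r$, and let $b\ge a$ be the first index for which $Q_b$ is bad, or $b=\infty$ if there is none. By \eqref{chain} and \eqref{dbl},
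\[
\norm{Du}_{y,\rho}\le C\norm{Du}_{y,r}\qquad(\ell_b\le\rho\le r).
\]
If $\rho<\ell_b$, put $Q=Q_b$. Since $B_{\kappa_1d\ell_b}(x_Q)\subset B_{\kappa_2\ell_b}(y)\subset B_r(y)$,
\[
\norm{Du}_{y,\rho}\le CK_Q(y)\norm{Du}_{y,\kappa_2\ell_b}\le CK_Q(y)\norm{Du}_{y,r}.
\]
Therefore $W_{\ell_0}\le C+C\sup_{Q\text{ bad}}K_Q1_Q$ on $Q_0\cap\Omega$. For $p=\infty$, Lemma~\ref{lemK} finishes the proof. For $p<\infty$, that lemma and \eqref{pack} give
\[
\int_{Q_0\cap\Omega}W_{\ell_0}^p\le C\abs{Q_0}+C\sum_{Q\text{ bad}}\int_{Q\cap\Omega}K_Q^p\le C\abs{Q_0}.
\]
The same argument, with $u$ in place of $Du$ and $K'$ in place of $K$, bounds $V_{\ell_0}$. \qed

\subsection{Proof of Theorem~\ref{thmE}}\label{pfE}
Fix $y\in\Omega$ and write $N^\epsilon=N^\epsilon(\cdot,y)$ and $B_r=B_r(y)$. We argue by duality, as in \cite{HK,CK}. Let $r\le R_0$, let $h\in L^2(\Omega;\bR^{m\times d})$ vanish in $B_r$, and let $u\in H$ solve $\cB(\phi,u)=\int h\cdot D\phi$ for all $\phi\in H$. Then
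\begin{equation}\label{dual}
u\in\cS(y,r),\qquad\norm{Du}_{y,r}\le Cr^{-d/2}\norm h_{L^2},\qquad\int_\Omega h\cdot DN^\epsilon e_k=(u^k)_{y,\epsilon}.
\end{equation}

\emph{Step 1: uniform estimates.}
If $\epsilon\le\rho:=r/\kappa$, then \eqref{wts} and \eqref{poi} give
\[
\abs{(u)_{y,\epsilon}-(u)_{y,\rho}}\le V_r(y)\norm{u-(u)_{y,\rho}}_{y,\rho}\le CV_r(y)\,r\norm{Du}_{y,r}.
\]
By \eqref{dual}, this bounds $D(N^\epsilon-N^\rho)$ in $L^2(\Omega\setminus B_r)$. We use \eqref{en} for $N^\rho$, and for $N^\epsilon$ itself when $\epsilon>\rho$. The result is
\[
\norm{DN^\epsilon}_{L^2(\Omega\setminus B_r)}\le CV_r(y)r^{1-d/2}\qquad(0<\epsilon,r\le R_0).
\]
Summing over dyadic annuli gives $\norm{DN^\epsilon}_{L^1(\Omega_r(y))}\le CV_r(y)r$. Lemma~\ref{lemS} now yields i) for $N^\epsilon$.

For any $\rho\le r$, estimate i) and Chebyshev's inequality bound the measures in ii) and iii) by
\[
C\rho^d+C(V_r(y)/t)^{2^*}\rho^{-d}\quad\text{and}\quad C\rho^d+C(V_r(y)/t)^2\rho^{2-d}.
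\]
Choose $\rho^{d-2}=V_r(y)/t$ in the first case and $\rho^{d-1}=V_r(y)/t$ in the second. If this $\rho$ exceeds $r$, use the trivial bound $Cr^d$ instead. This proves ii) and iii), and integration in $t$ gives iv) and v). The estimates are uniform in $\epsilon$, so they pass to the limit at regular poles.

\emph{Step 2: convergence.}
Fix $R\le R_0$. For small $\epsilon$, let $\Theta_\epsilon\ge1$ be the least constant such that $\norm{Du}_{y,\kappa\epsilon}\le\Theta_\epsilon\norm{Du}_{y,r}$ for all $r\in[\kappa\epsilon,R]$ and $u\in\cS(y,r)$. Let $\epsilon/2\le\epsilon'\le\epsilon$ and $Z=N^\epsilon-N^{\epsilon'}$. By \eqref{dual} and \eqref{poi},
\[
\norm{DZ}_{L^2(\Omega\setminus B_r)}\le C\epsilon\,\Theta_\epsilon r^{-d/2}\qquad(\kappa\epsilon\le r\le R).
\]
Using \eqref{en} on $B_{\kappa\epsilon}$ and summing over annuli, we get $\norm{DZ}_{L^1(\Omega_R(y))}\le C\epsilon\,\Theta_\epsilon\log(2R/\epsilon)$. Lemma~\ref{lemS} gives corresponding bounds for $Z$. Summing over dyadic $\epsilon$, we see that $y$ is regular if, for each $R$, $\Theta_\epsilon=O(\epsilon^{-\gamma})$ with some $\gamma<1$.

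If $y'\in\Omega_\epsilon(y)$ and $r\ge4\kappa\epsilon$, then $B_{\kappa\epsilon}(y)\subset B_{2\kappa\epsilon}(y')\subset B_{r/2}(y')\subset B_r(y)$. By \eqref{dbl}, it follows that $\Theta_\epsilon\le CW_R(y')\le C(R)W_1(y')$. Hence
\[
\Theta_\epsilon^p\le C(R)\,\epsilon^{-d}\int_{\Omega_\epsilon(y)}W_1^p .
\]
Under (RH$_p$), Theorem~\ref{thmW} shows that $W_1^p$ is locally integrable. Let $d-p<s<d$. Then the last integral is $o(\epsilon^s)$ for all $y$ outside a set of zero $\mathcal H^s$ measure \cite[\S2.4.3]{EG}. Such points are regular, with $\gamma=(d-s)/p<1$. This proves the dimension bound.

\emph{Step 3: symmetry and representation.}
By iv) and Theorem~\ref{thmW}, $N$ and $\tilde N$ are locally integrable on $\Omega\times\Omega$. Let $u,\tilde u\in H$ be the solutions for $L$ and $\Lt$ with data $f,\tilde f\in C_c^\infty(\Omega)^m$, as in (N3). Then $\int f\cdot\tilde u=\cB(u,\tilde u)=\int\tilde f\cdot u$. By (N3), this gives $\tilde N(x,y)=N(y,x)^T$ a.e.

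For the solution $u$ in \eqref{rep} we have
\[
(u)_{x,\epsilon}=\int_\Omega\tilde N^\epsilon(\cdot,x)^Tf+\int_{\partial\Omega}\tilde N^\epsilon(\cdot,x)^Tg .
\]
Let $x$ be a Lebesgue point of $u$ and a regular pole for $\Lt$, with $V_1(x)<\infty$. By iv), $\tilde N^\epsilon(\cdot,x)$ converges in $L^{s/(s-1)}$ on bounded sets. For bounded $\Omega$, its trace converges in $L^2(\partial\Omega)$. Letting $\epsilon\to0$ gives \eqref{rep}. \qed

\subsection{Proof of Theorem~\ref{thmP}}
Let $y$ be a regular pole, let $x\ne y$ be a Lebesgue point of $N(\cdot,y)$ and $DN(\cdot,y)$, and put $\rho=\abs{x-y}/2$. Write
\[
N(\cdot,y)=Z+N^\rho(\cdot,y).
\]
The terms involving $\nu$ cancel in the equation for $Z$, so its columns belong to $\cS_L(x,\rho)$. Estimate i), applied to $N$ and $N^\rho$, gives $\norm Z_{x,\rho}+\rho\norm{DZ}_{x,\rho}\le CV_\rho(y)\rho^{2-d}$. Hence, for $\epsilon<\rho$,
\begin{equation}\label{Z}
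\norm Z_{x,\epsilon}\le CV_\rho(x)V_\rho(y)\rho^{2-d},\qquad\norm{DZ}_{x,\epsilon}\le CW_\rho(x)V_\rho(y)\rho^{1-d}.
\end{equation}
By \eqref{Neps}, $(N^\rho(\cdot,y))_{x,\epsilon}$ is the transpose of $(\tilde N^\epsilon(\cdot,x))_{y,\rho}$. By i) for $\tilde N^\epsilon$, it is at most $CV_\rho(x)\rho^{2-d}$. Letting $\epsilon\to0$ proves \eqref{P0}.

For \eqref{P1} we must bound the gradient of $v=N^\rho(\cdot,y)e_k$ at $x$. If $\nu=0$ or $d_x\ge\rho$, then $v\in\cS_L(x,\rho)$, and \eqref{en} gives $\norm{Dv}_{x,\epsilon}\le CW_\rho(x)\rho^{1-d}$.

Otherwise, consider the at most $C\vartheta(x)$ indices $j\ge0$ with $\rho_j:=2^{-j}\rho>d_x$. Let $\nu_j$ be the restriction of $\nu$ to $B_{\rho_j}(x)\setminus B_{\rho_{j+1}}(x)$, and let $\abs{\nu_j}$ be its mass. Let $v_j\in H$ solve
\[
\cB(v_j,\phi)=\abs{\nu_j}(\phi^k)_{y,\rho}-\int\phi^k\,d\nu_j,\qquad\phi\in Y^{1,2}(\Omega)^m .
\]
By \eqref{sob} with a cutoff, $\abs{\nu_j}\le C\rho_j^{d-1}$ and $\int\abs\phi\,d\nu_j\le C\rho_j^{d/2}\norm{D\phi}_{L^2}$ for $\phi\in H$. Thus $\norm{Dv_j}_{L^2}\le C\rho_j^{d/2}$. Since $v_j\in\cS_L(x,\rho_{j+1})$, we get $\norm{Dv_j}_{x,\epsilon}\le CW_\rho(x)$ for small $\epsilon$. The remainder $v-\sum v_j$ lies in $\cS_L(x,\rho)$, and its gradient has $L^2$ norm at most $C\rho^{1-d/2}$. As $\rho\le R_0<\infty$, we conclude that $\norm{Dv}_{x,\epsilon}\le C\vartheta(x)W_\rho(x)\rho^{1-d}$. Together with \eqref{Z}, this proves \eqref{P1}.

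Finally, let $y'$ be another regular pole, with $t=\abs{y-y'}\le\rho/(4\kappa)$. Let $h$ and $u$ be as in \eqref{dual} with $r=\rho$. Summing \eqref{poi} over dyadic radii below $2t$ around $y$ and below $t$ around $y'$, we find for $\epsilon\le t$
\[
\abs{(u)_{y,\epsilon}-(u)_{y',\epsilon}}\le Ct\bigl(W_\rho(y)+W_\rho(y')\bigr)\norm{Du}_{y,\rho}.
\]
By duality, $Z'=N(\cdot,y)-N(\cdot,y')$ satisfies
\[
\norm{DZ'}_{L^2(\Omega\setminus B_\rho(y))}\le Ct\bigl(W_\rho(y)+W_\rho(y')\bigr)\rho^{-d/2}.
\]
The columns of $Z'$ belong to $\cS_L(x,\rho)$. Hence, for almost every triple $(x,y,y')$ as above,
\[
\abs{D_xN(x,y)-D_xN(x,y')}\le CW_\rho(x)\bigl(W_\rho(y)+W_\rho(y')\bigr)\abs{y-y'}\rho^{-d}.
\]
If $\abs{f(y)-f(y')}\le\abs{y-y'}(g(y)+g(y'))$ a.e.\ on a ball, with $g\in L^2$, then $f\in W^{1,2}$ there and $\abs{Df}\le Cg$; see \cite{Ha}. We apply this to $D_xN(x,\cdot)$ on small balls away from $x$. Since $W_{2R}\le CW_R$, we obtain \eqref{P2}. \qed

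\subsection{Proof of Theorem~\ref{thmC}}
If (LB$_q$) holds, Theorems~\ref{thmW} and~\ref{thmP} give \eqref{conv} with $w_R=CV_R$.

Assume \eqref{conv}. We localize as in \cite{CK}; by symmetry it suffices to treat $\Lt$. Let $r<R_0$, and let $u$ solve $\Lt u=f$ in $\Omega_r(x_0)$ with conormal derivative $g$, where $f$ and $g$ are bounded. Let $\zeta$ be a cutoff equal to $1$ on $B_{5r/8}(x_0)$ and supported in $B_{3r/4}(x_0)$. For $y\in\Omega_{r/2}(x_0)$ and $\epsilon<r/8$, put $v=N^\epsilon(\cdot,y)e_k$. Testing \eqref{Neps} with $\zeta u$, and the equation for $u$ with $\zeta v$, we get
\begin{multline}\label{loc}
(u^k)_{y,\epsilon}=\int\zeta u^k\,d\nu+\int_\Omega\bigl(ADv\cdot(u\otimes D\zeta)-A(v\otimes D\zeta)\cdot Du\bigr)\\
+\int_\Omega\zeta f\cdot v+\int_{\partial\Omega}\zeta g\cdot v .
\end{multline}
For a.e.\ $y$ we may let $\epsilon\to0$, so that now $v=N(\cdot,y)e_k$. By \eqref{conv}, the $L^2$ norm of $v$ on $\Omega_r(x_0)\setminus B_{9r/16}(x_0)$ is at most $Cw_{2r}(y)r^{2-d/2}$. By \eqref{cac}, the $L^2$ norm of $Dv$ on $\Omega\cap\supp D\zeta$ is at most $C(1+w_{2r}(y))r^{1-d/2}$. Using \eqref{cac} for $u$, and \eqref{sob}, we obtain
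\begin{multline*}
\abs{u^k(y)}\le C(1+w_{2r}(y))\bigl(\norm u_{x_0,r}+r^2\norm f_\infty+r\norm g_\infty\bigr)\\
+\norm f_\infty\int_\Omega\zeta\abs v+\norm g_\infty\int_{\partial\Omega}\zeta\abs v .
\end{multline*}
With $f=g=0$ this gives (LB$_q$). If $q=\infty$, Theorem~\ref{thmW} then shows that $V_R\le C$. By iv), v) and \eqref{sob}, the last two integrals are at most $Cr^2$ and $Cr$, and (LB) follows.

It remains to show that (LB) implies (LB$_\infty$). Let $u\in\cS_L(x,r)$ with $r<R_0$. Take $\zeta$ as above with $x_0=x$, and put $c=\int\zeta u\,d\nu$. Then $\zeta u-c\in H$, and $\abs c\le C\norm u_{x,r}$ by \eqref{sob} and \eqref{cac}. Let $\mathcal Y\subset H$ consist of the solutions of the Neumann problem for $L$ with $g=0$ and $f\in C_c^\infty(\Omega\setminus\overline{B_{r/2}(x)})^m$, where $\int f=0$ if $\Omega$ is bounded.

Every continuous functional on $H$ has the form $\cB(\cdot,\phi)$ with $\phi\in H$. If it annihilates $\mathcal Y$, then $\phi$ equals a constant $c'$ outside $\overline{B_{r/2}(x)}$, and therefore $\cB(\zeta u-c,\phi)=\cB(u,\phi-c')=0$. Thus $\zeta u-c$ lies in the closure of $\mathcal Y$. Applying (LB) on $\Omega_{r/2}(x)$ to an approximating sequence gives
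\[
\norm{u-c}_{L^\infty(\Omega_{r/4}(x))}\le C\norm{u-c}_{x,r/2}.
\]
The same holds for $\Lt$, and a covering argument yields (LB$_\infty$). \qed

\section{Optimality and the size of the exceptional set}\label{exc}

\subsection{Main results}
\begin{theorem}\label{thmZ}
Let $m\ge2$ and $s<d-2$. There is an $m\times m$ system satisfying \eqref{ell}, for some $\lambda,M>0$, with $\dim_{\mathcal H}\cZ(L)>s$. Also, no $p>2$ and no $q>2^*$ is admissible in \eqref{Wp} for all such systems.
\end{theorem}

For larger systems there is a complete answer. Systems with large discontinuity sets were constructed by Sou\v cek \cite{So} and by John, Mal\'y and Star\'a \cite{JMS}. The next result shows that an individual component of a solution need have no regularity beyond Meyers' estimate.

\begin{theorem}\label{thmU}
There is $m_0=m_0(d)$ such that the following hold for $m\ge m_0$.
\begin{enumerate}[a)]
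\item Let $2<p<\infty$, $v\in W^{1,p}(\bR^d)$ and $f\in L^p(\bR^d)$. There are a symmetric $m\times m$ system, with $\lambda$ and $M$ depending only on $d$ and $p$, and a weak solution $u\in W^{1,p}_{loc}(\bR^d)^m$ of $Lu=0$ in $\bR^d$, such that $u^1=v$ and $\abs{Du}\ge\abs f$ a.e.
\item A set $E\subset\Omega$ is contained in $\cZ(L)$ for some $m\times m$ system if and only if $\dim_{\mathcal H}E<d-2$.
\end{enumerate}
\end{theorem}

By a), on compact subsets of $\Omega$ the weight $W_1$ can dominate a multiple of any prescribed function in $\bigcup_{p>2}L^p$. So Theorem~\ref{thmW} describes its possible size exactly.

Both proofs use the following consequence of \eqref{loc} with $f=g=0$:
\begin{equation}\label{crit}
\text{if $y\notin\cZ(L)$ and $u\in\cS_{\Lt}(y,r)$, then $(u)_{y,\epsilon}$ converges as $\epsilon\to0$.}
\end{equation}
In both proofs we may increase $m$ by adjoining uncoupled Laplace equations.

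\subsection{Proof of Theorem~\ref{thmZ}}
We construct one complex equation $\dv(aDu)=0$, that is, a real $2\times2$ system, and take $L$ to be its adjoint. The building block is a coated sphere, as in Hashin and Shtrikman \cite{HS}. Its coating carries a singular solution of the type found by Frehse \cite{Fr}.

Fix $1<\gamma<d/2$ and put $\beta=1-\gamma+i$. The imaginary part of $\beta(\beta+d-2)$ is $d-2\gamma>0$. Hence there are $a_1,a_2\in\mathbb C$ with positive real parts such that $a_1\beta(\beta+d-2)=(d-1)a_2$. The number $a_0=a_1\beta$ also has positive real part, because
\[
(d-2\gamma)a_0=\abs\beta^2a_1+(d-1)a_2 .
\]
Let $a_*(x)$ act as $a_1$ in the radial direction and as $a_2$ in the tangential directions. Then $x_1\abs x^{\beta-1}\in W^{1,2}_{loc}(\bR^d)$ solves $\dv(a_*Du)=0$. Near the origin it is not in $L^{d/(\gamma-1)}$, and its gradient is not in $L^{d/\gamma}$. Letting $\gamma\to d/2$ proves the second assertion.

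For $0<t<1$, let $a=a_*$ on $\{t<\abs x<1\}$ and $a=a_0I$ elsewhere. Put $\mu=t^{\beta-1}$ and
\[
U(x)=\mu x_1\ \ (\abs x\le t),\qquad U(x)=x_1\abs x^{\beta-1}\ \ (t<\abs x<1),\qquad U(x)=x_1\ \ (\abs x\ge1).
\]
Since $a_0=a_1\beta$, the fluxes match on both spheres, and $\dv(aDU)=0$.

Let $\delta=2t^{\gamma-1}$ and $\tau=\delta t$, with $t$ so small that $\delta<1/16$. Note that $\abs\mu\tau=2$. Choose $n_0\ge c\delta^{-d}$ points $z_i\in B_{1/8}(e_1/2)$ at mutual distances at least $4\delta$. After a similarity we may assume $B_1\subset\Omega$. Start with $a=a_0I$, $u_0=x_1$, and the \emph{core} $B_1$.

At stage $j$, each core $B_{\tau^j}(z)$ carries the coefficient $a_0I$, and $u_j$ is affine there with gradient $\mu^je_1$. In every ball $B_{\delta\tau^j}(z+\tau^jz_i)$ we insert a rescaled copy of the coated sphere. This defines a solution $u_{j+1}$ of the modified equation. The new cores are the balls $B_{\tau^{j+1}}(z+\tau^jz_i)$. Since $n_0\delta^d\le1$,
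\[
\norm{D(u_{j+1}-u_j)}_{L^2}^2\le C(t)\,(n_0\tau^d\abs\mu^2)^j\le C(t)\,t^{(d-2\gamma)j}.
\]
Thus $u_j\to u$ in $W^{1,2}_{loc}$. The coefficients are uniformly elliptic, and they stabilize off the self-similar Cantor set $E$ determined by the cores. So $u$ solves the limiting equation. The dimension of $E$ is $\log n_0/\log(1/\tau)$, which tends to $d-d/\gamma$ as $t\to0$. It exceeds $s$ for suitable $\gamma$ and $t$.

Let $y\in E$, and let $z'$ be the center of the core of stage $j+1$ containing $y$. The ball $B_{2\delta\tau^j}(y)$ lies in a core of stage $j$. It contains the inserted ball centered at $z'$ and meets no other ball inserted at that stage. Each modification is odd about its own center, so $(u)_{y,2\delta\tau^j}=u_j(y)$. On the other hand, $(y-z')_1\ge\tau^{j+1}/4$, and hence
\[
\abs{u_{j+1}(y)-u_j(y)}=\abs\mu^j\abs{\mu-1}\,\abs{(y-z')_1}\ge c(t)\,2^j .
\]
By \eqref{crit}, $E\subset\cZ(L)$. \qed

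\subsection{Proof of Theorem~\ref{thmU}}
As in \cite{So}, part a) reduces to finding $u$, a matrix field $\sigma$ with divergence free rows, and a function $h>0$ such that
\begin{equation}\label{pair}
\sigma\cdot Du\ge h/2,\qquad\abs\sigma+\abs{Du}\le Ch^{1/2}\qquad\text{a.e.}
\end{equation}
Indeed, given \eqref{pair}, set
\[
A=I-\frac{Du\otimes Du}{\abs{Du}^2}+\frac{\sigma\otimes\sigma}{\sigma\cdot Du}.
\]
Then $A$ is symmetric and bounded, and $ADu=\sigma$. For $\xi=tDu+\xi'$ with $\xi'\perp Du$, we have $A\xi\cdot\xi=\abs{\xi'}^2+(\sigma\cdot\xi)^2/(\sigma\cdot Du)$ and $\abs t\,\sigma\cdot Du\le\abs{\sigma\cdot\xi}+\abs\sigma\abs{\xi'}$. These give \eqref{ell}.

\emph{Step 1: the function $h$.}
Let $h_0=f^2+\abs{Dv}^2$; we may assume $h_0\not\equiv0$. Let $R_\alpha$ be the Riesz transforms, and put $Sh=\mathcal M\bigl(\abs{(R_\alpha R_\beta h)_{\alpha,\beta}}\bigr)$. This operator is sublinear and bounded on $L^{p/2}$, with norm at most $K=K(d,p)$. Following Rubio de Francia \cite{RdF}, set $h=\sum_{j\ge0}(2K)^{-j}S^jh_0$. Then $h\in L^{p/2}$, $h\ge h_0$ and $Sh\le2Kh$.

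Choose a vector field $J\in W^{1,p/2}_{loc}$ with $D_\alpha J_\beta=-R_\alpha R_\beta h$. Then
\[
\dv J=h,\qquad 0<g:=\mathcal M\abs{DJ}\le2Kh .
\]

\emph{Step 2: decomposition of $J$.}
Let $\Lambda\ge2$. In this step and the next, $C$ depends only on $d$. For $k\in\mathbb Z$, the set $O_k=\{g>\Lambda^{2k}\}$ is open and has finite measure. The precise representative of $J$ is $C\Lambda^{2k}$-Lipschitz on $\bR^d\setminus O_k$; this is the Lipschitz truncation of \cite{AF}. Extend it from that set to a $C\Lambda^{2k}$-Lipschitz field $J^k$ on $\bR^d$. Then $P_k=J^{k+1}-J^k$ is $C\Lambda^{2k+2}$-Lipschitz and vanishes outside $O_k$.

Take a Whitney decomposition of $O_k$ and a partition of unity $\chi_Q$ with $\supp\chi_Q\subset\frac{11}{10}Q$ and $\abs{D\chi_Q}\le C/\ell(Q)$. Each cube $\frac65Q$ lies in $O_k$ and meets boundedly many of the others \cite[Ch.~VI]{St}. We may therefore color the cubes with $n_1=n_1(d)$ colors so that the cubes $\frac65Q$ of one color are disjoint.

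For each $Q$ and $\beta$ there is a divergence free field $b_{Q,\beta}\in C_c^\infty(\frac65Q)^d$ with $\abs{b_{Q,\beta}}\le C$ and $b_{Q,\beta}=e_\beta$ on $\frac{11}{10}Q$. Indeed, take $\alpha\ne\beta$, let $\psi$ be a cutoff times $x_\alpha$, with the origin at the center of $Q$, and put $b_{Q,\beta}=D_\alpha\psi\,e_\beta-D_\beta\psi\,e_\alpha$.

Define $u_k$ and $\sigma_k$, with $n_1d$ components and rows indexed by a color $i$ and an index $\beta$, by
\[
u_k^{i,\beta}=\Lambda^{-k}\sum_{Q\text{ of color }i}\chi_Q\,(P_k)_\beta,\qquad\sigma_k^{i,\beta}=\Lambda^k\sum_{Q\text{ of color }i}b_{Q,\beta}.
\]
Since $\abs{P_k}\le C\Lambda^{2k+2}\ell(Q)$ on $\frac{11}{10}Q$, the function $u_k$ is Lipschitz. The rows of $\sigma_k$ are divergence free, and almost everywhere
\begin{equation}\label{lev}
\abs{Du_k}\le C\Lambda^{k+2}1_{O_k},\qquad\abs{\sigma_k}\le C\Lambda^k1_{O_k},\qquad\sigma_k\cdot Du_k=\dv P_k .
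\end{equation}

\emph{Step 3: summation.}
We use three groups of $n_1d$ components. In the $j$-th group, let $Du$ and $\sigma$ be the sums of $Du_k$ and $\sigma_k$ over $k\equiv j\pmod3$. By \eqref{lev}, the series are dominated by $C\Lambda^2g^{1/2}\in L^p$. So they converge in $L^p$ to a gradient and to a divergence free field. Add a first component $u^1=v$ with zero flux row. Thus $m_0=3n_1d+1$.

At a.e.\ point of $O_k\setminus O_{k+1}$ only the levels $l\le k$ contribute, and
\[
\sum_{l\le k}\dv P_l=\dv J^{k+1}=\dv J=h .
\]
The other terms in $\sigma\cdot Du$ are products $\sigma_l\cdot Du_{l'}$ with $l,l'\le k$ and $\abs{l-l'}\ge3$. Their sum is at most $C\Lambda^{2k-1}\le2CK\Lambda^{-1}h$ in absolute value. Taking $\Lambda=\Lambda(d,p)$ large, we obtain \eqref{pair}. It also follows that $\abs{Du}\ge ch^{1/2}\ge c\abs f$ with $c=c(d,p)$. Replacing $f$ by $f/c$ proves a).

\emph{Step 4: proof of b).}
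Necessity is contained in Theorem~\ref{thmE}. Conversely, choose $p\in(2,d)$ with $\dim_{\mathcal H}E<d-p$. For each $j\ge1$, cover $E$ by open balls with radii $r_{ij}\le1$ such that $\sum_ir_{ij}^{d-p}\le2^{-jp}$. Let $v_j$ be the supremum of standard cutoffs equal to $1$ on these balls. Then $\norm{v_j}_{W^{1,p}}\le C2^{-j}$, so $v=\sum v_j\in W^{1,p}(\bR^d)$. Moreover, $v(x)\to\infty$ as $x$ tends to any point of $E$. By a) and \eqref{crit}, $E\subset\cZ(L)$ for a symmetric system $L$. \qed

\section{Appendix}

\begin{lemma}\label{lemM}
There is $p_0\in(2,d)$ such that (RH$_{p_0}$) and (LB$_{p_0^*}$) hold. The exponent and the constants depend only on $d,m,\lambda,M,\Omega$.
\end{lemma}
\begin{proof}
Let $u\in\cS(x,r)$, $r<R_0$, and $s=2d/(d+2)$. If $z\in\Omega$ and $B_{2\kappa\rho}(z)\subset B_r(x)$, then \eqref{cac} and \eqref{poi} give
\[
\norm{Du}_{z,\rho}\le C\Bigl(\fint_{\Omega_{2\kappa\rho}(z)}\abs{Du}^s\Bigr)^{1/s}.
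\]
Gehring's lemma \cite[Ch.~V]{Gi}, applied to $\abs{Du}1_\Omega$, yields (RH$_{p_0}$). Then \eqref{poi} with $s=p_0$, \eqref{cac} and a covering argument yield (LB$_{p_0^*}$).
\end{proof}

\begin{lemma}\label{lemK}
Let $\kappa_1=8\cdot4^d\kappa$. For $x\in\Omega$, $r>0$ and $y\in\Omega_r(x)$, put
\[
K_{x,r}(y)=\sup\{\norm{Du}_{y,\rho}:0<\rho\le r,\ u\in\cS_L(x,\kappa_1r),\ \norm{Du}_{x,\kappa_1r}\le1\}.
\]
Define $K'_{x,r}$ in the same way, with $u$ in place of $Du$. Then (RH$_p$) implies $\bigl(\fint_{\Omega_r(x)}K_{x,r}^p\bigr)^{1/p}\le C(p,C_0)$, and (LB$_q$) implies $\bigl(\fint_{\Omega_r(x)}(K'_{x,r})^q\bigr)^{1/q}\le C(q,C_1)$.
\end{lemma}
\begin{proof}
Let $X_R$ be the space of $u\in L^2(\Omega_R(x))^m$ that belong to $\cS_L(x,R')$ for all $R'<R$, with norm $\norm u_{x,R}$. It is a Hilbert space by \eqref{cac}.

For $\delta\le1/(4\kappa)$, cover $\Omega_{R/4}(x)$ by at most $C\delta^{-d}$ balls $B_{\delta R}(z_i)$, with $z_i\in\Omega_{R/4}(x)$, whose $\kappa$-fold dilates have bounded overlap. If $u\in X_R$ and all the averages $(u)_{z_i,\delta R}$ vanish, then \eqref{poi} and \eqref{cac} give $\norm u_{x,R/4}\le C\delta\norm u_{x,R}$. Hence the singular values of the restriction $X_R\to X_{R/4}$ satisfy $s_j\le Cj^{-1/d}$. A composition of $d$ such maps has $s_j\le C/j$. Therefore the restriction $X_{8\cdot4^dr}\to X_{8r}$ has Hilbert--Schmidt norm at most $C$.

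By separability and monotone convergence, we may let $u$ range over the span of finitely many $u_j\in\cS_L(x,\kappa_1r)$ whose gradients are orthonormal for $\norm\cdot_{x,\kappa_1r}$. By \eqref{poi}, the map $Du\mapsto r^{-1}(u-(u)_{x,\kappa_1r/\kappa})$ is bounded into $X_{8\cdot4^dr}$. Composing with the restriction and using \eqref{cac}, we get $\sum_j\norm{Du_j}_{x,4r}^2\le C$.

Put $g=\sum_j\abs{Du_j}^21_{\Omega_{2r}(x)}$. Minkowski's inequality and (RH$_p$) give $\norm g_{L^{p/2}}\le C\abs{\Omega_r(x)}^{2/p}$. By the Cauchy--Schwarz inequality, $\abs{Du}^2\le g$ on $\Omega_{2r}(x)$ for every normalized $u$ in the span. Hence $K_{x,r}^2\le C\mathcal Mg$, and the maximal theorem proves the first bound. For the second, take the $u_j$ themselves orthonormal and use (LB$_q$).
\end{proof}

\begin{lemma}\label{lemX}
Let $Q=[0,1)^d$, $n=md$ and $c_0=(\lambda/M)^2$. There are $\theta=2^{-k}$, $\delta\in(0,1/2)$ and $C_*$, depending only on $d,m,\lambda,M$, with the following property. Let $F$ be a field of linear maps on $\bR^{m\times d}$ such that each $F\xi$ is the gradient of a solution of $Lu=0$ in the interior of $3Q$. Suppose that
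\[
\fint_{3Q}\abs F^2\le4n,\qquad\fint_Q\xi\cdot F\xi\ge\frac{c_0}2\abs\xi^2,\qquad\int_{2Q}\abs{D(\varphi_\delta*(F,AF))}^2\le\delta^2 .
\]
Then, for every $y\in Q$ and every solution $u\in W^{1,2}(B_{1/2}(y))^m$ of $Lu=0$, there is $\xi$ with
\[
\abs\xi\le C_*\norm{Du}_{y,1/2},\qquad\norm{Du-F\xi}_{y,\theta/2}\le\tfrac12\norm{Du}_{y,1/2}.
\]
Here the averages are taken over full balls.
\end{lemma}
\begin{proof}
The constants $\theta\le1/16$ and $C_*$ are fixed below, in terms of $d,m,\lambda,M$ only. If no $\delta$ works, there are counterexamples $A_j,F_j,y_j,u_j$ with $\delta_j\to0$ and $\norm{Du_j}_{y_j,1/2}=1$. Pass to a subsequence along which $y_j\to y$ and $(F_j,A_jF_j)\rightharpoonup(P,S)$ in $L^2(3Q)$. The mollified fields have the same weak limit in $2Q$, so $P$ and $S$ are constant there. Moreover, $\abs P+\abs S\le C$ and $\xi\cdot P\xi\ge c_0\abs\xi^2/2$. Put $\bar A=SP^{-1}$; then $\abs{\bar A}\le C$.

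On $B=B_{1/4}(y)$ we may assume that $Du_j\rightharpoonup Du$ and $A_jDu_j\rightharpoonup\sigma$, with $\dv\sigma=0$. Fix $\xi$, and let $w_j$ be the solution with mean zero on $B$ and $Dw_j=Du_j-F_j\xi$. By Rellich's theorem, $w_j$ converges in $L^2(B)$. For $0\le\eta\in C_c^\infty(B)$, testing with $\eta w_j$ gives
\begin{equation}\label{dc}
\int\eta A_jDw_j\cdot Dw_j=-\int A_jDw_j\cdot(w_j\otimes D\eta)\longrightarrow\int\eta\,(\sigma-S\xi)\cdot(Du-P\xi).
\end{equation}
By \eqref{ell} and weak lower semicontinuity, almost everywhere in $B$ and for all $\xi$,
\[
(\sigma-S\xi)\cdot(Du-P\xi)\ge\frac\lambda2\bigl(\abs{Du-P\xi}^2+M^{-2}\abs{\sigma-S\xi}^2\bigr).
\]
Taking $\xi=P^{-1}Du(x)$ at each point shows that $\sigma=\bar ADu$. The same argument with $u_j=0$ shows that $\bar A\xi\cdot\xi\ge\lambda\abs\xi^2/2$.

Thus $u$ solves an elliptic system with constant coefficients, and $\abs{Du}+\abs{D^2u}\le C$ in $B_{1/8}(y)$. Choose $\xi=P^{-1}Du(y)$; then $\abs\xi\le C=:C_*$. Use \eqref{dc} with $\eta$ equal to $1$ on $B_\theta(y)$ and supported in $B_{2\theta}(y)$. This gives
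\[
\limsup_{j\to\infty}\norm{Du_j-F_j\xi}_{y_j,\theta/2}^2\le C\fint_{B_{2\theta}(y)}\abs{Du-Du(y)}^2\le C\theta^2 .
\]
Fixing $\theta$ so that $C\theta^2<1/4$, we reach a contradiction.
\end{proof}

\begin{lemma}\label{lemS}
Let $w\in H$, $y\in\Omega$ and $r\le R_0$. Put
\[
\Gamma=\norm{Dw}_{L^2(\Omega\setminus B_{r/2}(y))}+r^{-d/2}\norm{Dw}_{L^1(\Omega_r(y))}.
\]
Then $\norm w_{L^{2^*}(\Omega\setminus B_r(y))}+r^{-1-d/2}\norm w_{L^1(\Omega_r(y))}\le C\Gamma$.
\end{lemma}
\begin{proof}
Let $c=(w)_{y,2r}$. Since $\norm{Dw}_{L^1(\Omega_{2\kappa r}(y))}\le Cr^{d/2}\Gamma$, inequality \eqref{poi} gives $\norm{w-c}_{L^1(\Omega_{2r}(y))}\le Cr^{1+d/2}\Gamma$. Cover $E=\Omega_r(y)\setminus B_{3r/4}(y)$ by boundedly many balls of radius $r/(4\kappa)$ centered in $E$. Applying \eqref{poi} on each of them, we get $\norm{w-c}_{L^2(E)}\le Cr\Gamma$.

Let $\zeta$ be a cutoff equal to $1$ on $B_{3r/4}(y)$ and supported in $B_r(y)$, and put $w'=w-\zeta(w-c)$. Then $\norm{Dw'}_{L^2(\Omega)}\le C\Gamma$. If $\Omega$ is bounded, then also
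\[
\Bigl\lvert\int w'\,d\nu\Bigr\rvert\le C\norm{\zeta(w-c)}_{W^{1,1}(\Omega)}\le C\Gamma .
\]
By \eqref{sob}, $\norm{w'}_{L^{2^*}(\Omega)}\le C\Gamma$. Now $w'=w$ outside $B_r(y)$, which gives the first bound. Also $w'=c$ on $\Omega_{3r/4}(y)$, so $\abs c\le Cr^{1-d/2}\Gamma$, which gives the second.
\end{proof}

\end{document}
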